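\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}\newcommand{\W}{\mathcal{W}}
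\newcommand{\X}{\mathcal{X}}\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\oS}{\overline{\S}}\newcommand{\oV}{\overline{\V}}
\newcommand{\EE}{\mathbb{E}}\newcommand{\FF}{\mathbb{F}}
\newcommand{\Cof}{\mathsf{Cof}}\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\Weq}{\mathsf{Weq}}
\newcommand{\wfib}{\mathsf{wFib}}\newcommand{\wcof}{\mathsf{wCof}}
\newcommand{\lift}{\mathbin{\square}}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cone}{\mathsf{Cone}}
\DeclareMathOperator{\cocone}{\mathsf{CoCone}}

\begin{document}
\title[Hearts as homotopy categories]{Hearts as homotopy categories via generalized Hovey twin cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ogawa showed that a generalized Hovey twin cotorsion pair (gHTCP) in an extriangulated category yields a Gabriel-Zisman localization which is equivalent to a subfactor.
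For weakly idempotent complete categories, we study when this equivalence comes from a Quillen model structure.
We find two necessary conditions, prove that they suffice if the fibrant class is extension-closed or contravariantly finite, and show that they do not suffice in general.
As consequences we obtain:
(1) an extension of the Hovey and Nakaoka-Palu correspondences to gHTCPs;
(2) for every twin cotorsion pair, a model structure whose homotopy category is its heart;
(3) the factorization missing from Palu's left-weak model structure for a rigid subcategory.
\end{abstract}
\maketitle

\section*{Introduction}
A category which is both a localization and a subfactor of a given category $\C$ resembles the homotopy category of a model structure on $\C$.
A basic instance is the module category of a rigid object in a triangulated category, which is a subfactor by Iyama-Yoshino \cite{IY} and a localization by Buan-Marsh \cite{BM}.
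Palu explained this by a \emph{left-weak} model structure, in which one factorization axiom holds only for morphisms with cofibrant domain, and only with a weakened notion of cofibration \cite{Pal}.
For Frobenius exact categories, Jacquet-Malo obtained a model structure from rigid subcategories \cite{JM}.

On the other hand, Nakaoka and Palu \cite{NP}, extending \cite{Hov,Gil}, proved that Hovey twin cotorsion pairs (HTCPs) correspond to admissible model structures.
The homotopy category of such a structure is triangulated, so this theory does not reach module categories or hearts in general.
Ogawa \cite{Oga1} introduced \emph{generalized} HTCPs (gHTCPs) to cover both situations.
His main theorem says that a gHTCP $\P=((\S,\T),(\U,\V))$ in an extriangulated category $\C$ gives an equivalence
\begin{equation}\label{eq:Ogawa}
\frac{\T\cap\U}{\S\cap\V}\xto{\ \sim\ }\C[\mathbb{V}^{-1}]
\end{equation}
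for a suitable class $\mathbb{V}$ of morphisms.
He deduced that the heart \cite{Nak1,AN} of a cotorsion pair in a triangulated category is a localization; see also \cite{Oga2}.
His argument uses adjoint functors and produces no model structure.

In this article we ask for the model structure behind \eqref{eq:Ogawa}.
Say that a model structure \emph{realizes} $\P$ if its cofibrant objects form $\U$, its fibrant objects form $\T$, and its weak equivalences are the morphisms inverted in $\C[\mathbb{V}^{-1}]$.
Its homotopy category is then $\C[\mathbb{V}^{-1}]$.
Let $\N$ be the kernel of the localization.
Two conditions appear (Definition \ref{def:conditions}).
The condition (Lift) asks that the $\T$-inflations of $\P$ lift against its $\U$-deflations.
The condition (App) asks for left $(\T\cap\N)$-approximations and right $(\U\cap\N)$-approximations which are universal modulo $\S\cap\V$.
As in the correspondence of \cite{NP}, we assume throughout that $\C$ satisfies (WIC), which is automatic for triangulated and abelian categories.

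\begin{mainthm}[Theorem \ref{thm:main}]\label{mainthm:A}
Let $\P$ be a gHTCP.
Assume that $\T$ is extension-closed or contravariantly finite, or that $\U$ is extension-closed or covariantly finite.
Then $\P$ is realized by a model structure if and only if it satisfies \textnormal{(Lift)} and \textnormal{(App)}. Moreover:
\begin{enumerate}
\item in the extension-closed cases, \textnormal{(Lift)} always holds;
\item if $\C$ is triangulated, abelian or Krull-Schmidt, \textnormal{(App)} may be replaced by the condition that $\T\cap\N$ is covariantly finite and $\U\cap\N$ is contravariantly finite.
\end{enumerate}
\end{mainthm}

The two conditions are necessary for every gHTCP, and the obvious strengthenings of the theorem are false.
There is a gHTCP in the derived category of type $A_3$ which satisfies (App) but not (Lift) (Example \ref{ex:lift}).
There is also a gHTCP in a triangulated category which satisfies both and is not realized (Example \ref{ex:limit}), so the assumption on $\T$ and $\U$ cannot be dropped.

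Only a weak form (Ext) of extension-closedness is used in the proof.
It is exactly what is needed for a Hovey type correspondence; see Subsection \ref{ssec:corr} for the terminology.

\begin{mainthm}[Theorem \ref{thm:corr}]\label{mainthm:B}
The weakly admissible model structures on $\C$ correspond bijectively to the saturated gHTCPs satisfying \textnormal{(Ext)} and \textnormal{(App)}.
This extends the correspondence between admissible model structures and HTCPs.
\end{mainthm}

For hearts all of these conditions hold automatically, even for twin cotorsion pairs.

\begin{mainthm}[Theorem \ref{thm:heart}]\label{mainthm:C}
The heart $\H/\W$ of any twin cotorsion pair in $\C$ is the homotopy category of a model structure on $\C$ with cofibrant objects $\C^-$ and fibrant objects $\C^+$.
For a single cotorsion pair, these two classes and the weak equivalences determine the model structure, and its cofibrations and fibrations admit explicit descriptions.
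\end{mainthm}

In particular, Palu's weak equivalences and fibrations are part of a model structure in Quillen's sense (Corollary \ref{cor:rigid}).

Section \ref{sec:pre} collects the tools we need.
Theorems \ref{mainthm:A} and \ref{mainthm:B} and the counterexamples occupy Section \ref{sec:main}, and Theorem \ref{mainthm:C} is proved in Section \ref{sec:heart}.
Section \ref{sec:related} compares our results with recent work.

\subsection*{Notation and convention}
Subcategories are full, additive and closed under isomorphisms.
For a subcategory $\X$, we write $[\X]$ for the ideal of morphisms factoring through an object of $\X$, and $\C/\X$ for the quotient by it.
A morphism $f$ is \emph{$\X$-epic} if $\C(X,f)$ is surjective for all $X\in\X$, and \emph{$\X$-monic} if $\C(f,X)$ is surjective for all $X\in\X$.
The same words are used for a single object.
We write $i\lift p$ if $i$ has the left lifting property with respect to $p$, and ${}^\square\FF$, $\FF^\square$ for the classes having the left, respectively right, lifting property with respect to a class $\FF$.

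\section{Preliminary}\label{sec:pre}

\subsection{Extriangulated category}
Let $\C=(\C,\EE,\mathfrak{s})$ be an extriangulated category \cite{NP}. We always assume:
\begin{enumerate}
\item[(WIC)] If $gf$ is an inflation, so is $f$. If $gf$ is a deflation, so is $g$.
\end{enumerate}
This is equivalent to weak idempotent completeness \cite{Kla}. In particular, retracts are direct summands.
A conflation $A\to B\to D$ realizing $\delta\in\EE(D,A)$ is said to have \emph{class} $\delta$; we also call $\delta$ the class of its inflation and of its deflation.
We use the following facts freely.

\begin{lemma}[{\cite[Def.~2.12, Cor.~3.12]{NP}, \cite[Prop.~1.20]{LN}}]\label{lem:basic}
Let $A\xto{f}B\xto{g}D$ be a conflation of class $\delta$. The following statements and their duals hold.
\begin{enumerate}
\item For every $X$ there is an exact sequence
\[
\C(D,X)\to\C(B,X)\to\C(A,X)\xto{a\mapsto a_*\delta}\EE(D,X)\xto{g^*}\EE(B,X)\xto{f^*}\EE(A,X).
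\]
\item Given $a:A\to A'$ and a conflation $A'\xto{f'}B'\xto{g'}D$ of class $a_*\delta$, there is $b:B\to B'$ with $bf=f'a$ and $g'b=g$ such that
\begin{equation}\label{eq:hc}
A\xto{\binom{f}{a}}B\oplus A'\xto{(b,\,-f')}B'
\end{equation}
is a conflation of class $g'^*\delta$.
\item Given a conflation $A'\xto{f'}D\xto{g'}D'$ of class $\eta$, there are conflations $A\to M\xto{p}A'$ of class $f'^*\delta$ and $M\xto{u}B\xto{g'g}D'$ of class $\varepsilon$ with $gu=f'p$ and $p_*\varepsilon=\eta$.
\end{enumerate}
\end{lemma}

Any commutative square $bf=f'a$ for which \eqref{eq:hc} is a conflation is called \emph{homotopy cartesian}.
In (2) we call $f'$ a \emph{weak pushout} of $f$ along $a$. \emph{Weak pullbacks} of deflations are dual.
If $g$ and $h$ are deflations with the same codomain, the weak pullback square of $g$ along $h$ is also one of $h$ along $g$, since both are given by the cocone of $(g,-h)$.

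A deflation of class $\delta$ is $\X$-epic if and only if $x^*\delta=0$ for all morphisms $x$ with domain in $\X$.
This property passes from $\delta$ to all $d^*\delta$ and $a_*\delta$.

\begin{lemma}\label{lem:lift}
Let $K\to X\xto{p}Y$ be a conflation of class $\delta$ and let $i:A\to B$ be $K$-monic.
\begin{enumerate}
\item We have $i\lift p$ if and only if $i^*b^*\delta=0$ implies $b^*\delta=0$ for every $b:B\to Y$.
\item If $i\lift p$, then $i\lift p'$ for every weak pullback $p'$ of $p$.
\item If $i\lift p$ and $a'i=i'a$ is a homotopy cartesian square with $i':A'\to B'$, then $i'$ is $K$-monic and $i'\lift p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A morphism $y$ with codomain $Y$ factors through $p$ if and only if $y^*\delta=0$. This gives the necessity.
Conversely, let $pa=bi$. The condition gives $b=ph$ for some $h$.
Then $a-hi$ factors through $K$. Extending the resulting morphism $A\to K$ along $i$, and adding the composite $B\to K\to X$ to $h$, we get a lift.

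(2) This follows from (1).

(3) For $g:A'\to K$, write $ga=hi$. Then $(h,-g)$ factors through $(a',-i')$, so $g$ factors through $i'$.
Next let $b:B'\to Y$ and $\varepsilon:=b^*\delta$ satisfy $i'^*\varepsilon=0$.
Then $i^*a'^*\varepsilon=0$, so $a'^*\varepsilon=0$ by (1).
Hence $\varepsilon=\varphi_*\omega$ for some $\varphi:A\to K$, where $\omega$ is the class of $A\to B\oplus A'\to B'$.
As $\varphi$ factors through $i$, we get $\varepsilon=0$.
\end{proof}

\subsection{Model structure}
A \emph{model structure} is a triple $(\Cof,\Weq,\Fib)$ of classes of morphisms satisfying Quillen's two-out-of-three, retract, lifting and factorization axioms \cite{Qui}.
As in \cite{Gil,NP}, we require neither the existence of limits nor functorial factorizations.
Its \emph{homotopy category} is $\C[\Weq^{-1}]$.
The next lemma is a form of the usual retract argument.

\begin{lemma}\label{lem:recognition}
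Let $\Weq$ be the class of morphisms inverted by some functor, and let $\FF\subseteq\Weq$.
Put $\Cof:={}^\square\FF$ and $\Fib:=(\Cof\cap\Weq)^\square$.
If every morphism lies in $\FF\circ\Cof$ and in $\Fib\circ\Weq$, then $(\Cof,\Weq,\Fib)$ is a model structure.
For every trivial fibration $q$ there is a retraction $r$ with $qr\in\FF$.
\end{lemma}
\begin{proof}
The two-out-of-three and retract axioms are clear, and $\FF\subseteq\Fib\cap\Weq$.
Write a morphism as $qw$ with $q\in\Fib$, $w\in\Weq$, and $w=pi$ with $p\in\FF$, $i\in\Cof$.
Then $i\in\Weq$ and $qp\in\Fib$, so both factorizations exist.
If $q\in\Fib\cap\Weq$, write $q=pi$ with $p\in\FF$ and $i\in\Cof\cap\Weq$.
As $i\lift q$, there is $r$ with $ri=1$ and $qr=p$.
Thus $q$ is a retract of $p$ and lies in $\Cof^\square$.
\end{proof}

\subsection{Generalized Hovey twin cotorsion pair}
We recall the setting of \cite[Section 2]{Oga1}.
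Let $\P=((\S,\T),(\U,\V))$ consist of subcategories closed under direct summands.
A \emph{$\U$-deflation} is a $\U$-epic deflation with domain in $\U$ and cocone in $\V$.
A \emph{$\T$-inflation} is a $\T$-monic inflation with codomain in $\T$ and cone in $\S$.
Suppose:
\begin{enumerate}
\item[(P1)] every $X$ has a $\U$-deflation $p_X:RX\to X$ and a $\T$-inflation $\iota_X:X\to LX$;
\item[(P2)] $\S\subseteq\U$, $\V\subseteq\T$ and $\S\cap\T=\U\cap\V=:\I$;
\item[(P3)] $\C(\U,\V)\subseteq[\I]$ and $\C(\S,\T)\subseteq[\I]$.
\end{enumerate}
Then $R:\C/\I\to\U/\I$ is right adjoint and $L:\C/\I\to\T/\I$ is left adjoint to the inclusion, with counit $p$ and unit $\iota$, for any choice of the $p_X$ and $\iota_X$ \cite[Lem.~2.3]{Oga1}.
We also regard $R$ and $L$ as functors on $\C$, and put $\Z:=\T\cap\U$.
One calls $\P$ a \emph{gHTCP} if $LR\cong RL$.
This holds if
\begin{equation}\label{eq:criterion}
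R(\T)\subseteq\T\quad\text{and}\quad LR(\iota_X)\text{ is invertible for every }X,
\end{equation}
because then both arrows in $LR\to LRL\leftarrow RL$ are invertible.

\begin{theorem}[{\cite[Thm.~2.10]{Oga1}}]\label{thm:Ogawa}
For a gHTCP, the functor $Q:=LR\cong RL:\C\to\Z/\I$ is, up to equivalence, the Gabriel-Zisman localization at the class $\mathbb{V}$ of all $\U$-deflations and $\T$-inflations.
\end{theorem}

In \cite{Oga1} the class $\mathbb{V}$ is written as a class of composites. The proofs there use that both kinds of morphisms are inverted, and we read it in this way.

\section{Model structures via gHTCP}\label{sec:main}

\subsection{The realization theorem}
Fix a gHTCP $\P$. Let $\Weq$ be the class of morphisms inverted by $Q$, and put
\[
\N:=\Ker Q,\qquad \oS:=\U\cap\N,\qquad\oV:=\T\cap\N.
\]
Since $Q\cong R$ on $\T$, an object $K\in\T$ lies in $\oV$ if and only if $RK\in\I$, if and only if $\C(\U,K)\subseteq[\I]$.
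Hence $\V\subseteq\oV$ and $\U\cap\oV=\I$. The dual statements hold for $\oS$.
We set
\begin{itemize}
\item $\wfib:=$ the class of $\U$-epic deflations with cocone in $\oV$;
\item $\wcof:=$ the class of $\T$-monic inflations with cone in $\oS$.
\end{itemize}
The first class contains the $\U$-deflations and is closed under weak pullbacks; dually for the second.

A left $\oV$-approximation $v:X\to V$ is called a \emph{$\oV$-reflection} if every $j:V\to K$ with $K\in\oV$ and $jv=0$ lies in $[\I]$.
An \emph{$\oS$-coreflection} is defined dually.

\begin{definition}\label{def:conditions}
A model structure \emph{realizes} $\P$ if its cofibrant objects form $\U$, its fibrant objects form $\T$, and its weak equivalences form $\Weq$.
We consider the following conditions on $\P$.
\begin{enumerate}
\item[(Lift)] $\iota\lift p$ for every $\T$-inflation $\iota$ and every $\U$-deflation $p$.
\item[(App)] Every object has a $\oV$-reflection and an $\oS$-coreflection.
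\item[(Ext)] If $X\to T$ lies in $\wfib$ and $T\in\T$, then $X\in\T$.
\end{enumerate}
\end{definition}

By Theorem \ref{thm:Ogawa}, a model structure realizing $\P$ has homotopy category $\C[\mathbb{V}^{-1}]\simeq\Z/\I$.
The conditions (Lift) and (App) are self-dual, and (Ext) holds if $\T$ is extension-closed.
Thus the following theorem and its dual contain Theorem \ref{mainthm:A}.

\begin{theorem}\label{thm:main}
Let $\P$ be a gHTCP.
\begin{enumerate}
\item If $\P$ is realized by a model structure, it satisfies \textnormal{(Lift)} and \textnormal{(App)}.
\item \textnormal{(Ext)} implies \textnormal{(Lift)}. If \textnormal{(Ext)} and \textnormal{(App)} hold, then $\P$ is realized by a model structure whose class of trivial fibrations is $\wfib$ and whose trivial cofibrations lie in $\wcof$.
\item If $\T$ is contravariantly finite and \textnormal{(Lift)} and \textnormal{(App)} hold, then $\P$ is realized by a model structure.
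\item Assume \textnormal{(Lift)}, and let $\C$ be triangulated or abelian with its usual conflations, or Krull-Schmidt. Then \textnormal{(App)} holds if and only if $\oV$ is covariantly finite and $\oS$ is contravariantly finite.
\end{enumerate}
\end{theorem}

We begin with a lemma and the necessity.

\begin{lemma}\label{lem:wfib}
The following statements and their duals hold.
\begin{enumerate}
\item The functor $R$ inverts $\wfib$. In particular $\wfib\subseteq\Weq$.
\item A $\U$-epic morphism $p:X\to Y$ is a deflation. If $K$ is its cocone, the weak pullback of $p_Y$ along $p$ has the form $RY\oplus K\to X$. If $Q(p)$ is invertible then $QK=0$, and if $R(p)$ is invertible then $RK=0$ in $\C/\I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $p:X\to Y$ lie in $\wfib$ and $U\in\U$. We show that the surjection $(\C/\I)(U,p)$ is injective.
Let $u:U\to X$ satisfy $pu\in[\I]$. As $p$ is $\I$-epic, we may change $u$ by an element of $[\I]$ so that $pu=0$.
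Then $u$ factors through the cocone of $p$, so $u\in[\I]$.

(2) Since $p_Y$ factors through $p$, (WIC) shows that $p$ is a deflation, and its weak pullback along $p_Y$ is the projection $\pi:RY\oplus K\to RY$.
The other side $e:RY\oplus K\to X$ of this square is a weak pullback of $p_Y$, so $e\in\wfib$.
From $pe=p_Y\pi$ and (1), if $Q$ or $R$ inverts $p$, then it inverts $\pi$ and kills $K$.
\end{proof}

\begin{proposition}\label{prop:necessary}
In a model structure realizing $\P$, the following statements and their duals hold.
\begin{enumerate}
\item Trivial fibrations are $\U$-epic and are inverted by $R$.
\item Every $\U$-deflation is a trivial fibration.
\item Every object has a $\oV$-reflection.
\end{enumerate}
\end{proposition}
\begin{proof}
The trivially fibrant objects form $\oV$.

(1) A trivial fibration $p$ is $\U$-epic by the lifting axiom.
As in Lemma \ref{lem:wfib}(1), it suffices to show that $pu=0$ implies $u\in[\I]$ when $u$ has domain $U\in\U$.
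Factor $U\to 0$ as a cofibration $U\to I$ followed by a trivial fibration. Then $I\in\U\cap\oV=\I$.
Lifting $U\to I$ against $p$ shows that $u$ factors through $I$.

(2) Let $p_Y$ be any $\U$-deflation and $q:U\to Y$ a trivial fibration with $U\in\U$.
Choose $a,b$ with $qa=p_Y$ and $p_Yb=q$.
Then $1-ba$ factors through the cocone of $p_Y$.
By (P3), $1-ba=yx$ with $x:RY\to I$, $y:I\to RY$, $I\in\I$ and $p_Yy=0$.
The morphisms $\binom{a}{x}$ and $(b,y)$ exhibit $p_Y$ as a retract of the trivial fibration $(q,0):U\oplus I\to Y$.

(3) Take a cofibration $v:X\to V$ with $V\in\oV$. It is $\oV$-monic.
Let $j:V\to K$ satisfy $K\in\oV$ and $jv=0$.
By (2) we have $v\lift p_K$, so $j$ factors through $RK\in\I$.
\end{proof}

For the sufficiency we apply Lemma \ref{lem:recognition} to
\[
\FF:=\{p\in\wfib\mid \iota\lift p\text{ for every $\T$-inflation }\iota\}.
\]
For the rest of this subsection, $\Cof:={}^\square\FF$ and $\Fib:=(\Cof\cap\Weq)^\square$.
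Note that (Lift) says that the $\U$-deflations lie in $\FF$.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item The class $\FF$ is closed under weak pullbacks.
\item Let $p:X\to Y$ lie in $\wfib$. If $X\in\T$, then $p\in\FF$. If $p\in\FF$ and $Y\in\T$, then $X\in\T$.
\item Let $p:X\to Y$ lie in $\wfib$. Suppose that each morphism from $\T$ to $Y$ factors through a morphism along which the weak pullback of $p$ has domain in $\T$. Then $p\in\FF$. In particular, \textnormal{(Ext)} implies $\FF=\wfib$, and hence \textnormal{(Lift)}.
\item Under \textnormal{(Lift)}, every $\U$-epic morphism in $\Weq$ between objects of $\T$ lies in $\FF$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\T$-inflations are $\oV$-monic, Lemma \ref{lem:lift}(2) applies.

(2) Let $X\in\T$, let $A\xto{\iota}T\xto{c}S$ be a conflation with $\iota$ a $\T$-inflation, and let $pa=b\iota$.
Write $a=h\iota$. Then $b-ph=sc$ for some $s$, and $s=ps'$ because $S\in\U$. Thus $h+s'c$ is a lift.
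If $p\in\FF$ and $Y\in\T$, then $p$ factors through $\iota_X$, and $\iota_X\lift p$ gives a retraction of $\iota_X$.

(3) The weak pullbacks in question lie in $\FF$ by (2). So the criterion of Lemma \ref{lem:lift}(1) holds for $p$ and any $\T$-inflation.

(4) Let $p:X\to Y$ be such a morphism, with cocone $K$.
By Lemma \ref{lem:wfib}(2), $K\in\N$ and $RY\oplus K\to X$ is a weak pullback of $p_Y\in\FF$.
By (1) and (2), $RY\oplus K\in\T$. Hence $p\in\wfib$, and $p\in\FF$ by (2).
\end{proof}

The class $\Cof$ contains the $\T$-inflations and the inclusions $X\to X\oplus U$ with $U\in\U$.
Since $K\to0$ lies in $\FF$ for $K\in\oV$, the morphisms in $\Cof$ are $\oV$-monic.
By Lemma \ref{lem:lift}(3),
\begin{equation}\label{eq:pushout}
\text{if $a'i=i'a$ is homotopy cartesian and $i\in\Cof$, then $i'\in\Cof$.}
\end{equation}

\begin{lemma}\label{lem:cof}
Assume \textnormal{(Lift)}.
\begin{enumerate}
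\item Every $\oV$-reflection lies in $\Cof$.
\item The cone of an inflation in $\Cof$ lies in $\U$. In particular, $0\to X$ lies in $\Cof$ if and only if $X\in\U$.
\item $\Cof\cap\Weq\subseteq\wcof$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v:X\to V$ be a $\oV$-reflection.
By Lemmas \ref{lem:lift}(1) and \ref{lem:F}(1), it suffices to show that $q:V'\to V$ in $\FF$ is a retraction whenever $v=qv'$ for some $v'$.
We have $V'\in\oV$ by Lemmas \ref{lem:F}(2) and \ref{lem:wfib}(1), so $v'=tv$ for some $t$.
Then $(1-qt)v=0$ gives $1-qt\in[\I]$. As $q$ is $\I$-epic, $1_V$ factors through $q$.

(2) Let $A\xto{i}B\xto{c}D$ be a conflation of class $\theta$ with $i\in\Cof$, and let $\delta$ be the class of $p_D\in\FF$.
From $i^*c^*\delta=0$ we get $c^*\delta=0$. So $\delta=\varphi_*\theta$ for a morphism $\varphi$ from $A$ to the cocone of $p_D$.
It factors through $i$, so $\delta=0$ and $D$ is a summand of $RD$.

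(3) Let $i:A\to B$ lie in $\Cof\cap\Weq$ and write $\iota_Bi=g\iota_A$.
Then $g:LA\to LB$ lies in $\Weq$, so $R(g)$ is invertible and $p_{LB}$ factors through $g$ modulo $[\I]$.
Thus $(g,u):LA\oplus I\to LB$ is $\U$-epic for some $u$ with $I\in\I$.
It lies in $\FF$ by Lemma \ref{lem:F}(4).
Lifting $i$ against it shows that $\binom{\iota_A}{0}$ factors through $i$, so $i$ is $\T$-monic.
By the dual of Lemma \ref{lem:wfib}(2), $i$ is an inflation with cone in $\N$. The cone lies in $\U$ by (2).
\end{proof}

The first step of the next proof adapts Hovey's construction of factorizations \cite{Hov}. The second step corrects the result when $\FF\neq\wfib$.

\begin{proposition}\label{prop:first}
Assume \textnormal{(Lift)} and \textnormal{(App)}. If \textnormal{(Ext)} holds or $\T$ is contravariantly finite, then every morphism lies in $\FF\circ\Cof$.
\end{proposition}
\begin{proof}
(A) Let $f:X\to Y$. The morphism $(f,p_Y)$ is $\U$-epic, so it occurs in a conflation $F\to X\oplus RY\to Y$.
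Push its class forward along a $\oV$-reflection $F\to K$.
Lemma \ref{lem:basic}(2) gives a conflation
\[
K\xto{\kappa}M\xto{p}Y,
\]
say of class $\delta$, with $p\in\wfib$, and a morphism $X\oplus RY\to M$ over $Y$.
The latter lies in $\Cof$ by Lemma \ref{lem:cof}(1) and \eqref{eq:pushout}.
So $f$ is a morphism in $\Cof$ followed by $p$.
Under (Ext) we have $p\in\FF$, and we are done.

(B) Suppose that $\T$ is contravariantly finite. We factor $p$ further.
Take a right $\T$-approximation $t:T\to Y$, a conflation $K\xto{\alpha}A\xto{q}T$ of class $t^*\delta$, and $a:A\to M$ with $a\alpha=\kappa$ and $pa=tq$.
Put $\iota:=\iota_A$ and write $q=q'\iota$.
By Lemma \ref{lem:F}(4), $q'\in\FF$, so there is a conflation $K'\xto{\alpha'}LA\xto{q'}T$ with $K'\in\oV$.
By the axiom (ET3)$^{\mathrm{op}}$, its class is $k_*t^*\delta$ for some $k:K\to K'$ with $\alpha'k=\iota\alpha$.
Since $\iota$ is $\T$-monic,
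\begin{equation}\label{eq:k}
\text{a morphism from $K$ to $\oV$ which factors through $\alpha$ factors through $k$.}
\end{equation}
Lemma \ref{lem:basic}(2) gives a morphism of conflations
\[
\xymatrix@R=18pt{
K\ar[r]^{\kappa}\ar[d]_k&M\ar[r]^p\ar[d]^j&Y\ar@{=}[d]\\
K'\ar[r]^{\kappa'}&M'\ar[r]^{p'}&Y
}
\]
whose lower row has class $k_*\delta$, and a conflation $K\to M\oplus K'\to M'$ of class $p'^*\delta$.
We have $p'\in\wfib$, and $q'$ is its weak pullback along $t$.
Hence $p'\in\FF$ by Lemma \ref{lem:F}(3), and there is $a':LA\to M'$ with $a'\alpha'=\kappa'$ and $p'a'=tq'$.

It remains to show $j\in\Cof$.
The morphism $d:=ja-a'\iota$ satisfies $d\alpha=0$ and $p'd=0$.
So $d=gq'\iota$ for some $g$, and, since $K'\in\T$, also $d=\kappa'h\iota$ for some $h$.
Then $a_1:=a'+gq'$ and $a_2:=a'+\kappa'h$ satisfy
\[
a_1\iota=a_2\iota=ja,\qquad a_1\alpha'=\kappa',\qquad p'a_2=tq'.
\]
For a morphism $x$ from $M$ to $\oV$, the composite $x\kappa=xa\alpha$ factors through $k$ by \eqref{eq:k}. Hence $x$ factors through $j$, that is, $j$ is $\oV$-monic.

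Now let $\varepsilon\in\EE(M',K'')$ be a pullback of the class of a morphism in $\FF$, and assume $j^*\varepsilon=0$.
By Lemma \ref{lem:lift}(1) we must show $\varepsilon=0$.
For $n=1,2$ we have $\iota^*a_n^*\varepsilon=0$, hence $a_n^*\varepsilon=0$ because $\iota\in\Cof$.
From $a_1^*\varepsilon=0$ we get $\kappa'^*\varepsilon=0$.
Thus $\varepsilon$ vanishes on $M\oplus K'$, and $\varepsilon=\varphi_*p'^*\delta$ for some $\varphi:K\to K''$.
From $a_2^*\varepsilon=0$ we get $q'^*(\varphi_*t^*\delta)=0$, so $\varphi_*t^*\delta=\psi_*k_*t^*\delta$ for some $\psi:K'\to K''$.
Therefore $\varphi-\psi k$ factors through $\alpha$, and $\varphi=\chi k$ for some $\chi$ by \eqref{eq:k}.
We conclude $\varepsilon=\chi_*p'^*k_*\delta=0$.
\end{proof}

The second factorization needs no further assumption on $\U$ or $\T$.

\begin{proposition}\label{prop:second}
Assume \textnormal{(Lift)} and \textnormal{(App)}. Then every morphism lies in $\Fib\circ\Weq$.
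\end{proposition}
\begin{proof}
We first show that an $\oS$-coreflection $s:S\to D$ lies in $\Fib$.
Let $i\in\Cof\cap\Weq$ have domain $A$. By Lemma \ref{lem:cof}(3), it is an inflation, say of class $\theta$, with cone in $\oS$.
By the dual of Lemma \ref{lem:lift}(1), we must show that $s_*a_*\theta=0$ implies $a_*\theta=0$ for $a:A\to S$.

The weak pushout $i':S\to S'$ of $i$ along $a$ lies in $\wcof$, and in $\Cof$ by \eqref{eq:pushout}.
Thus $S'\in\N$, and $S'\in\U$ by Lemma \ref{lem:cof}(2) applied to $0\to S\to S'$.
Since $s_*a_*\theta=0$, we have $s=s'i'$ for some $s'$. Since $S'\in\oS$, we have $s'=sr$ for some $r$.
Then $s(1-ri')=0$ gives $1-ri'\in[\I]$.
As $i'$ is $\T$-monic, $1_S$ factors through $i'$, which means $a_*\theta=0$.

Now let $f:X\to Y$. The $\T$-monic morphism $\binom{f}{\iota_X}$ occurs in a conflation $X\to Y\oplus LX\to D$.
Its weak pullback along an $\oS$-coreflection $s:S\to D$ is a conflation $X\xto{w}M\to S$, with a morphism $m:M\to Y\oplus LX$ such that $mw=\binom{f}{\iota_X}$.
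Here $w\in\wcof\subseteq\Weq$, and $m\in\Fib$ by the dual of Lemma \ref{lem:lift}(3).
The projection $Y\oplus LX\to Y$ lies in $\Fib$, because the morphisms in $\Cof\cap\Weq$ are $\T$-monic.
\end{proof}

The Krull-Schmidt case of the last proposition follows a familiar method for turning approximations into adjoints; compare \cite{Nee}.

\begin{proposition}\label{prop:app}
Assume \textnormal{(Lift)}, and let $\C$ be triangulated, abelian or Krull-Schmidt.
If $X$ has a left $\oV$-approximation $v:X\to V$, then it has a $\oV$-reflection.
\end{proposition}
\begin{proof}
In the first two cases we can write $v=me$ with $e$ an epimorphism and $m$ an inflation, taking $e=1$ in the triangulated case.
Take a conflation $M\xto{m}V\to D$ and its weak pullback $M\xto{m'}V'\to RD$ along $p_D$.
The induced morphism $q:V'\to V$ satisfies $qm'=m$ and is a weak pullback of $p_D$.
So $q\in\FF$, and $V'\in\oV$.
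Since $v$ factors through $m'e$, the latter is a left $\oV$-approximation.
If $j:V'\to K$ satisfies $K\in\oV$ and $jm'e=0$, then $j$ factors through $RD\in\U$, so $j\in[\I]$.

In the Krull-Schmidt case we may take $v$ left minimal, and we show that it is a reflection.
Take a conflation $F\to X\oplus RV\xto{(v,p_V)}V$, of class $\delta$, and a left $\oV$-approximation $w$ of $F$; here we use that $\oV$ is covariantly finite, which we assume in this case.
Let $q:M\to V$ be a deflation of class $w_*\delta$.
Then $q\in\wfib$ and $v$ factors through $q$.
Write $q=q'\iota_M$. As $LM\in\oV$, there is $t:V\to LM$ with $q'tv=v$. By minimality $q't$ is invertible.

Let $j:V\to K$ satisfy $K\in\oV$ and $jv=0$, and let $\delta_K$ be the class of $p_K$.
Then $j^*\delta_K$ vanishes on $X\oplus RV$, so it equals $\varphi_*\delta$ for some $\varphi$, and $\varphi$ factors through $w$.
Hence $q^*j^*\delta_K=0$, and $jq$ factors through $RK\in\I$.
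Since $\iota_M$ is the unit of the adjunction, $jq'\iota_M\in[\I]$ implies $jq'\in[\I]$.
Thus $j=jq't(q't)^{-1}\in[\I]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) follows from Proposition \ref{prop:necessary}.
In (4), (App) clearly implies the finiteness conditions. The converse is Proposition \ref{prop:app} and its dual, whose standing assumptions then hold.

For (2) and (3), recall that (Ext) implies (Lift) and $\FF=\wfib$ by Lemma \ref{lem:F}(3).
Propositions \ref{prop:first} and \ref{prop:second} and Lemma \ref{lem:recognition} show that $(\Cof,\Weq,\Fib)$ is a model structure.
By Lemma \ref{lem:cof}, its cofibrant objects form $\U$ and its trivial cofibrations lie in $\wcof$. In particular, the objects of $\T$ are fibrant.
Conversely, a fibrant object $X$ is a retract of $LX$, because $\iota_X$ is a trivial cofibration.
So $\P$ is realized.

Finally, let $q$ be a trivial fibration.
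By Lemma \ref{lem:recognition} and (WIC), some $(q,0):X\oplus X'\to Y$ lies in $\FF$.
Then $q$ is a $\U$-epic deflation and $\cocone(q)\oplus X'\in\oV$, so $q\in\wfib$.
Under (Ext), the trivial fibrations therefore form $\wfib$.
\end{proof}

\subsection{Comparison between gHTCP and model structure}\label{ssec:corr}
For a model structure on $\C$, let $\U$, $\T$, $\S$ and $\V$ denote the cofibrant, fibrant, trivially cofibrant and trivially fibrant objects.

\begin{definition}
The model structure is \emph{weakly admissible} if
\begin{enumerate}
\item[(a)] the trivial fibrations are exactly the $\U$-epic deflations with cocone in $\V$;
\item[(b)] every trivial cofibration is an inflation with cone in $\S$.
\end{enumerate}
A gHTCP is \emph{saturated} if $\S=\oS$ and $\V=\oV$.
\end{definition}

Admissible model structures in the sense of \cite[Section 5]{NP} are weakly admissible.
Any gHTCP becomes saturated on replacing $(\S,\V)$ by $(\oS,\oV)$, and this changes neither $\I$ nor $Q$.

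\begin{theorem}\label{thm:corr}
Sending a model structure to $((\S,\T),(\U,\V))$ gives a bijection from the weakly admissible model structures on $\C$ to the saturated gHTCPs satisfying \textnormal{(Ext)} and \textnormal{(App)}.
\end{theorem}
\begin{proof}
Start with a weakly admissible model structure.
The four classes are closed under finite sums and summands, and (P2) is clear.
Cofibrant replacements $p_X$ and fibrant replacements $\iota_X$ give (P1), and they satisfy $R(\T)\subseteq\Z$ and $L(\U)\subseteq\Z$.
Each $U\in\U$ has a cofibration into an object of $\U\cap\V$, and this is $\V$-monic. Together with the dual, this gives (P3).

We claim that $f:Z\to Z'$ in $\Z$ is a weak equivalence if and only if it is invertible in $\C/\I$; compare \cite{LZ,ZZ}.
A weak equivalence $f$ factors through an object of $\Z$ as a trivial cofibration followed by a trivial fibration.
These are a $\T$-inflation of an object of $\T$ and a $\U$-deflation of an object of $\U$, so they are invertible in $\C/\I$.
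Conversely, if $f$ is invertible in $\C/\I$, some $(f,u):Z\oplus I\to Z'$ with $I\in\I$ is a retraction.
Its kernel vanishes in $\C/\I$, so it lies in $\I$.
Thus $(f,u)$ is a trivial fibration, while $Z\to Z\oplus I$ is a trivial cofibration. This proves the claim.

By two-out-of-three, an arbitrary morphism $f$ is a weak equivalence if and only if $LR(f)$ is invertible.
Hence \eqref{eq:criterion} holds, and $\P=((\S,\T),(\U,\V))$ is a gHTCP realized by the model structure.
It is saturated, since $\N$ is the class of trivial objects.
It satisfies (App) by Theorem \ref{thm:main}(1), and (Ext) by (a), since fibrations are closed under composition.

The map is injective, because $\P$ determines the weak equivalences and the trivial fibrations.
It is surjective by Theorem \ref{thm:main}(2).
\end{proof}

\subsection{Examples and counterexamples}
\subsubsection{The core of a cotorsion pair}
A \emph{cotorsion pair} $(\X,\Y)$ consists of subcategories closed under summands and extensions with $\EE(\X,\Y)=0$, such that every $M$ occurs in conflations $Y\to X\to M$ and $M\to Y'\to X'$ with $X,X'\in\X$ and $Y,Y'\in\Y$.
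For hereditary cotorsion pairs the following is due to \cite{BR,CLZ,HZZZ}. No such assumption is made here.

\begin{corollary}\label{cor:core}
Let $(\X,\Y)$ be a cotorsion pair and $\omega:=\X\cap\Y$.
Then $((\omega,\C),(\X,\Y))$ is a gHTCP. It is realized by a model structure if and only if $\omega$ is contravariantly finite, and the homotopy category is then $\X/\omega$.
\end{corollary}
\begin{proof}
Each $X\in\X$ has a conflation $X\to W\to X'$ with $W\in\omega$ and $X'\in\X$, and this gives (P3).
(P1) and (P2) are clear and $L$ is the identity, so we have a gHTCP.
It satisfies (Ext), and $\oS=\omega$, $\oV=\N$.
Any right $\omega$-approximation is an $\oS$-coreflection.
By Theorem \ref{thm:main}, it remains to construct a $\oV$-reflection of any object $M$.

Take $RM\to W\to X'$ as above, of class $\theta$.
The dual of Lemma \ref{lem:basic}(3) gives a conflation $M\xto{v}K\to X'$ of class $(p_M)_*\theta$ and a deflation $W\to K$ with cocone in $\Y$. Thus $K\in\N$.
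For $g:M\to K'$ with $K'\in\N$ we have $gp_M\in[\omega]$. So $(gp_M)_*\theta=0$, and $g$ factors through $v$.
A morphism $K\to K'$ which kills $v$ factors through $X'$, so it lies in $[\omega]$.
\end{proof}

\subsubsection{Two gHTCPs which are not realized}
Fix a field. For a finite totally ordered set $J$, let $\D_J$ be the bounded derived category of finite dimensional representations of the linearly oriented quiver on $J$.
We write $M_{ab}$ ($a\le b$) for the interval modules, oriented so that the nonzero submodules of $M_{ab}$ are the $M_{ac}$ with $c\le b$.
So $M_{ab}$ is projective if $a=\min J$ and injective if $b=\max J$.

Choose a set $\mathsf{P}$ of indecomposable projectives and a set $\mathsf{I}$ of indecomposable injectives.
Let $\G$ consist of the modules with no summand in $\mathsf{P}$, and $\F$ of those with no summand in $\mathsf{I}$.
Then $\G$ is closed under quotients and $\F$ under submodules.
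Hence each module $M$ has a largest submodule $tM\in\G$, and a smallest submodule $rM$ with $M/rM\in\F$.
\emph{Assume that $M/tM\in\F$ and $rM\in\G$ for all $M$}, and put
\[
\U:=\{X\in\D_J^{\le0}\mid H^0X\in\G\},\qquad \T:=\{X\in\D_J^{\ge1}\mid H^1X\in\F\}.
\]
Then $\Hom(\U,\T)=0$, and $((\U,\T),(\U,\T))$ satisfies (P1)--(P3) with $\I=0$.
Indeed, every object is a sum of shifted modules, and we can take
\[
R(M[n])=\begin{cases}M[n]&n\ge1\\ tM&n=0\\ 0&n\le-1,\end{cases}
\qquad
L(M[n])=\begin{cases}0&n\ge0\\ (M/rM)[-1]&n=-1\\ M[n]&n\le-2,\end{cases}
\]
with the obvious morphisms.
As $LR=0=RL$, this is a gHTCP in which every morphism lies in $\Weq$.
It satisfies (App), by means of the $\iota_X$ and $p_X$. These are unique up to isomorphism since $\I=0$. Moreover
\begin{equation}\label{eq:ext}
\EE(\cone\iota_X,\cocone p_Y)\cong\Hom(rH^1X,\ H^0Y/tH^0Y).
\end{equation}
By Lemma \ref{lem:lift}(1), (Lift) holds if all these groups vanish.

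\begin{example}\label{ex:lift}
Let $J=\{1,2,3\}$, $\mathsf{P}=\{M_{12}\}$ and $\mathsf{I}=\{M_{23}\}$.
The assumption holds, since $M_{12}/tM_{12}=M_{22}=rM_{23}$.
The two nonsplit exact sequences with middle term $M_{13}$ give the horizontal arrows of a commutative square
\[
\xymatrix@R=18pt{
M_{23}[-1]\ar[r]\ar[d]_{\iota}&M_{11}\ar[d]^{p}\\
M_{33}[-1]\ar[r]&M_{12}.
}
\]
The lower arrow is nonzero and $\Ext^1(M_{33},M_{11})=0$, so there is no lift.
Thus (Lift) fails, and no model structure realizes this gHTCP.
\end{example}

\begin{example}\label{ex:limit}
Define categories $\D_\infty$, $\D_0$ and $\D_1$ with gHTCPs by the following data.
\[
\begin{array}{c|c|c|c}
&J&\mathsf{P}&\mathsf{I}\\\hline
\D_\infty&\{1,2,3\}&\emptyset&\{M_{13},M_{23}\}\\
\D_0&\{1,3\}&\emptyset&\{M_{13}\}\\
\D_1&\{0,1,2,3\}&\{M_{01}\}&\{M_{13},M_{23}\}
\end{array}
\]
In $\D_\infty$ and $\D_1$ we have $rM_{13}=M_{12}$ and $rM_{23}=M_{22}$, and in $\D_0$ we have $rM_{13}=M_{11}$.
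Among indecomposables, the only nonzero $M/tM$ is $M_{01}/tM_{01}=M_{11}$ in $\D_1$.
So the assumption holds and \eqref{eq:ext} vanishes in all three cases.

Let $F_0:\D_\infty\to\D_0$ be restriction to the vertices $1,3$, and $F_1:\D_\infty\to\D_1$ extension by zero.
On modules, both are exact and commute with $t$ and $r$.
Hence they preserve $\U$, $\T$, the $\U$-deflations and the $\T$-inflations.
For $n\ge2$, define $\D_n$ and $F_n$ by the parity of $n$.

Let $\C$ be the subcategory (not full) of $\D_\infty\times\prod_{n\ge0}\D_n$ whose objects and morphisms $x$ satisfy $x_n=F_n(x_\infty)$ for $n\gg0$.
It is triangulated with the componentwise triangles: any required diagram can be built at $\infty$, transported by $F_n$ for large $n$, and built separately at the remaining places.
In the same way, the componentwise classes $\U$ and $\T$ give a gHTCP in $\C$ with $\I=0$ and $Q=0$, which satisfies (Lift) and (App).

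Suppose that a model structure realizes it.
Let $f_\infty:M_{13}[-1]\to M_{23}[-1]$ be the shifted projection, and put $f_n:=F_n(f_\infty)$.
Factor the morphism $f$ of $\C$ as $f=qj$, with $j$ a trivial cofibration and $q$ a fibration.
Regard $\D_n$ as the subcategory of objects concentrated at $n$.
Then $j_n$ and $q_n$ are retracts of $j$ and $q$.

For even $n$, the morphism $f_n:M_{13}[-1]\to M_{33}[-1]$ is a $\T$-inflation.
By Proposition \ref{prop:necessary} we have $f_n\lift q_n$, so $q_n$ is a retraction.

For odd $n$, the morphism $f_n$ is a weak pullback of the $\U$-deflation $M_{00}\to M_{01}$ along the morphism $M_{23}[-1]\to M_{01}$ given by the extension $M_{03}$.
As $j_n$ is $\T$-monic, Proposition \ref{prop:necessary} and Lemma \ref{lem:lift}(2) give $j_n\lift f_n$. So $q_n$ factors through $f_n$.

Take $n$ odd and large. Since $F_1$ is fully faithful on modules, $H^1(q_\infty)$ factors through $M_{13}\to M_{23}$.
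Now take $n$ even and large, and apply $F_0$.
The retraction $H^1(q_n)$ then factors through the nonsplit surjection $M_{13}\to M_{33}$, a contradiction.
\end{example}

\section{Model structures for the heart construction}\label{sec:heart}

\subsection{From twin cotorsion pair to gHTCP}
Fix a \emph{twin cotorsion pair} $((\A,\B),(\X,\Y))$, that is, two cotorsion pairs with $\A\subseteq\X$, equivalently $\Y\subseteq\B$.
Put $\W:=\B\cap\X$.
Let $\C^-$ consist of the objects $M$ with a conflation $M\to W\to A$, and $\C^+$ of those with a conflation $Y\to W\to M$, where $W\in\W$, $A\in\A$ and $Y\in\Y$.
The \emph{heart} is $\H/\W$ with $\H:=\C^+\cap\C^-$ \cite{Nak2,LN}.
A single cotorsion pair is the case $(\A,\B)=(\X,\Y)$.

The following construction and the adjoint functors it defines come from \cite{AN,LN}. We give proofs because we need their details.
Let $M\xto{b}B\to A$ be a conflation of class $\eta$ with $B\in\B$ and $A\in\A$.
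Choose a conflation $Y\to W\to B$ of class $\delta_B$ with $Y\in\Y$ and $W\in\X$. Then $W\in\W$.
Lemma \ref{lem:basic}(3) gives conflations
\begin{equation}\label{eq:coreflection}
Y\to M^-\xto{p}M\ \text{ of class }b^*\delta_B,\qquad M^-\to W\to A\ \text{ of class }\varepsilon,
\end{equation}
with $p_*\varepsilon=\eta$. In particular $M^-\in\C^-$.

\begin{lemma}\label{lem:Cminus}
The following statements and their duals hold.
\begin{enumerate}
\item $M\in\C^-$ if and only if $\C(M,\B)\subseteq[\W]$. Hence $\C^-$ is closed under summands, contains $\X$, and satisfies $\C^-\cap\B=\W$.
\item The morphism $p$ in \eqref{eq:coreflection} is $\C^-$-epic. If $M^-\in\W$, then $M\in\B$.
\item Let $K\to M\xto{q}T$ be a conflation with $K\in\B$, $T\in\C^+$ and $q$ $\W$-epic. Then $M\in\C^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The necessity follows from $\EE(\A,\B)=0$.
Conversely, $b\in[\W]$ gives $b^*\delta_B=0$, and then $\delta_B=0$ because $\EE(A,Y)=0$.
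So $B\in\W$ and $M\in\C^-$.
Any morphism from $\X$ to an object $B\in\B$ lifts along $W\to B$, which shows $\X\subseteq\C^-$.

(2) For $u:U\to M$ with $U\in\C^-$ we have $bu\in[\W]$, so $u^*b^*\delta_B=0$.
If $M^-\in\W$, then $\varepsilon=0$. Hence $\eta=0$, and $M$ is a summand of $B$.

(3) Let $x:X\to M$ with $X\in\X$. By the dual of (1), $qx\in[\W]$.
After changing $x$ by an element of $[\W]$, it factors through $K$, so it lies in $[\W]$.
Now apply the dual of (1) again.
\end{proof}

\begin{proposition}\label{prop:twin}
The pair $\P:=((\X,\C^+),(\C^-,\B))$ is a saturated gHTCP satisfying \textnormal{(Ext)} and \textnormal{(App)}, and $\Z/\I=\H/\W$.
\end{proposition}
\begin{proof}
Lemma \ref{lem:Cminus} gives (P1)--(P3) with $\I=\W$, and $R(\C^+)\subseteq\C^+$.
We check the rest of \eqref{eq:criterion}.
By the dual of \eqref{eq:coreflection}, $M$ has a $\C^+$-inflation $\iota$ in a conflation $M\xto{\iota}T\to A_0$ of class $y_*\theta_0$, where $A_0\in\A$, $y:X_0\to M$, $X_0\in\X$ and $\theta_0\in\EE(A_0,X_0)$.
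Take an inflation $b:T\to B$ with $B\in\B$ and cone in $\A$, and the associated conflation $Y\to T^-\to T$ of class $b^*\delta_B$.
Lemma \ref{lem:basic}(3) gives conflations
\[
Y\to M'\xto{p}M\ \text{ of class }(b\iota)^*\delta_B,\qquad M'\xto{\iota'}T^-\to A_0\ \text{ of class }\theta',
\]
with $p_*\theta'=y_*\theta_0$.
The inflation $b\iota$ has cone in $\A$. So $p$ is the $\C^-$-deflation associated with $b\iota$, and $\iota'$ represents $R(\iota)$.

Write $y=py'$. Since $p_*(\theta'-y'_*\theta_0)=0$ and $\EE(A_0,Y)=0$, we have $\theta'=y'_*\theta_0$.
For any morphism $g$ from $M'$ to $\C^+$ we have $gy'\in[\W]$, so $g_*\theta'=0$.
Thus $\iota'$ is a $\C^+$-inflation, and $L$ inverts it. Hence $\P$ is a gHTCP.

Lemma \ref{lem:Cminus}(2) gives $\oV=\B$, dually $\oS=\X$, and (Ext) follows from Lemma \ref{lem:Cminus}(3).
An inflation $M\to B$ with $B\in\B$ and cone in $\A$ is a $\oV$-reflection, since $\EE(\A,\B)=0$ and $\C(\A,\B)\subseteq[\W]$.
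With the dual, this proves (App).
\end{proof}

\subsection{The heart as a homotopy category}
Let $Q:\C\to\H/\W$ be the functor associated with $\P$.
For a cotorsion pair in a triangulated category, it is the cohomological functor of \cite{AN}.

\begin{theorem}\label{thm:heart}
\begin{enumerate}
\item For every twin cotorsion pair there is a model structure on $\C$ with cofibrant objects $\C^-$ and fibrant objects $\C^+$, whose weak equivalences are the morphisms inverted by $Q$. Its homotopy category is $\H/\W$.
\item For a single cotorsion pair $(\S,\V)$ this model structure is unique, and:
\begin{itemize}
\item the cofibrations are the $\V$-monic inflations with cone in $\C^-$;
\item the trivial cofibrations are the $\C^+$-monic inflations with cone in $\S$;
\item the fibrations are the $\S$-epic deflations with cocone in $\C^+$;
\item the trivial fibrations are the $\C^-$-epic deflations with cocone in $\V$.
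\end{itemize}
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Combine Proposition \ref{prop:twin} with Theorem \ref{thm:main}(2).

(2) Consider any model structure realizing $\P=((\S,\C^+),(\C^-,\V))$.
By Proposition \ref{prop:necessary}(1) and Lemma \ref{lem:wfib}(2), a trivial fibration is a $\C^-$-epic deflation whose cocone $K$ satisfies $RK\in\W$.
By Lemma \ref{lem:Cminus}(2), it lies in $\wfib$. Dually, trivial cofibrations lie in $\wcof$.
Since $\EE(\S,\V)=0$, Lemma \ref{lem:lift}(1) gives $i\lift p$ for all $i\in\wcof$ and $p\in\wfib$.
Hence the trivial fibrations form $\wfib$ and the trivial cofibrations form $\wcof$. This proves the uniqueness.
By duality, it remains to describe the cofibrations.

A cofibration is $\V$-monic. Since its domain has an inflation into $\V$, it is an inflation by (WIC). Its cone lies in $\C^-$ by Lemma \ref{lem:cof}(2).

Conversely, let $M\xto{i}N\xto{c}U$ be a conflation with $i$ $\V$-monic and $U\in\C^-$.
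Take conflations $M\xto{v}V\to S$ and $U\xto{w}W\to S'$ with $V\in\V$, $W\in\W$ and $S,S'\in\S$.
As $v$ factors through $i$, the class of $i$ is a pullback of the class of $v$.
The dual of Lemma \ref{lem:basic}(2) gives $h:N\to V$ with $hi=v$, such that $\binom{h}{c}$ is an inflation with cone $S$.
Therefore $b:=\binom{h}{wc}:N\to V\oplus W$ is an inflation with cone in $\S$.
By \eqref{eq:coreflection}, $N$ has a $\C^-$-deflation of class $b^*\delta_{V\oplus W}$.

Let $\delta\in\EE(N,K)$ be the class of a morphism in $\wfib$, and assume $i^*\delta=0$.
As $\delta$ vanishes on $N^-$, it is a pushforward of $b^*\delta_{V\oplus W}$.
Since $\EE(W,K)=0$, this shows $\delta=h^*\gamma$ for some $\gamma\in\EE(V,K)$.
Now $v^*\gamma=i^*\delta=0$ and $\EE(S,K)=0$ force $\gamma=0$.
Thus $\delta=0$, and $i$ is a cofibration by Lemma \ref{lem:lift}(1).
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $\C$ be triangulated and $\M$ a contravariantly finite subcategory, closed under summands, with $\C(\M,\M[1])=0$.
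There is a model structure on $\C$ whose weak equivalences are the morphisms inverted by $\C(M,-)$ for all $M\in\M$, and whose fibrations are the $\M[1]$-epic morphisms.
Its cofibrant objects form the subcategory $\M*\M[1]$ of cones of morphisms in $\M$, and its homotopy category is $(\M*\M[1])/\M[1]$.
\end{corollary}
\begin{proof}
Put $\V:=\{V\mid\C(\M,V)=0\}$. Cones of right $\M$-approximations lie in $\V$, so $(\M[1],\V)$ is a cotorsion pair.
It has $\W=\M[1]$, $\C^-=\M*\M[1]$ and $\C^+=\C$.
By Theorem \ref{thm:heart}, only the weak equivalences remain to be identified.

The trivial cofibrations are the sections with cone in $\M[1]$, and the trivial fibrations are $\M$-epic with cocone in $\V$.
So every $\C(M,-)$ inverts the weak equivalences.
For the converse, it suffices to treat a fibration $p:X\to Y$ inverted by every $\C(M,-)$.
Take a triangle $K\to X\xto{p}Y\xto{\delta}K[1]$. The long exact sequence shows $K\in\V$.
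For $u:U\to Y$ with $U\in\M*\M[1]$, the composite $\delta u$ factors through an object of $\M[1]$, since $p$ is $\M$-epic.
As $\C(\M[1],K[1])=0$, we get $\delta u=0$. Hence $p$ is a trivial fibration.
\end{proof}

These weak equivalences and fibrations are those of \cite{Pal}.
So both factorization axioms hold in that setting for all morphisms.

\section{Comments on related work}\label{sec:related}
Lu and Zhang \cite{LZ} proved that the homotopy category of any model structure on a weakly idempotent complete additive category is an additive subfactor; see also \cite{ZZ}.
Theorem \ref{thm:main} goes in the opposite direction, from the subfactor to a model structure.

The correspondences of \cite{BR,CLZ,HZZZ} and \cite{EHW} concern model structures in which every object is fibrant and every deflation with trivially fibrant cocone is a trivial fibration.
These are weakly admissible, so they belong to the case $\T=\C$ of Theorem \ref{thm:corr}.
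Heredity is necessary in \cite{CLZ} because the trivial objects are required to form $\Y$. In Corollary \ref{cor:core} they form the possibly larger class $\N$.

Ebrahimi, Hafezi and Wei \cite{EHW} work in an abelian category with a hereditary left weak cotorsion pair $(\X,\Y)$.
They assume in addition that left $\Y$-approximations with cokernel in $\X$ can be chosen to lift against all epimorphisms with kernel in $\Y$.
This assumption is automatic.
Indeed, closedness of $\Y$ under extensions makes $((\X\cap\Y,\C),(\X,\Y))$ a gHTCP, and closedness under cokernels of monomorphisms makes it saturated.
The approximations are then $\oV$-reflections, and Lemma \ref{lem:cof}(1) applies.

Gao, Yang and Zhang \cite{GYZ} construct model structures with unique lifts from a reflective and a coreflective subcategory, building on \cite{CHK}, and from twin torsion pairs in abelian categories.
In those structures $\I=0$, and the factorizations use pullbacks and pushouts. Neither feature is available for the heart of a general cotorsion pair.

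Two limits of our results should be noted.
We assume (WIC), which Theorem \ref{thm:Ogawa} does not need.
And when (Ext), contravariant finiteness of $\T$ and their duals all fail, we have no criterion for realizability. Example \ref{ex:limit} shows that (Lift) and (App) do not provide one.

\begin{thebibliography}{HZZZ}

\bibitem[AN]{AN}
N.~Abe, H.~Nakaoka, \emph{General heart construction on a triangulated category (II): Associated homological functor}.
Appl. Categ. Structures 20 (2012), no. 2, 161--174.

\bibitem[BR]{BR}
A.~Beligiannis, I.~Reiten, \emph{Homological and homotopical aspects of torsion theories}.
Mem. Amer. Math. Soc. 188 (2007), no. 883.

\bibitem[BM]{BM}
A.~B.~Buan, B.~R.~Marsh, \emph{From triangulated categories to module categories via localisation}.
Trans. Amer. Math. Soc. 365 (2013), no. 6, 2845--2861.

\bibitem[CHK]{CHK}
C.~Cassidy, M.~H\'ebert, G.~M.~Kelly, \emph{Reflective subcategories, localizations and factorization systems}.
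J. Austral. Math. Soc. Ser. A 38 (1985), 287--329.

\bibitem[CLZ]{CLZ}
J.~Cui, X.-S.~Lu, P.~Zhang, \emph{Model structure from one hereditary complete cotorsion pair}.
arXiv:2401.08078.

\bibitem[EHW]{EHW}
R.~Ebrahimi, R.~Hafezi, J.~Wei, \emph{Model structures arising from weak cotorsion pairs}.
arXiv:2607.17322.

\bibitem[GYZ]{GYZ}
Y.~Gao, Y.-X.~Yang, P.~Zhang, \emph{Orthogonal model structures}.
arXiv:2609.39317.

\bibitem[Gil]{Gil}
J.~Gillespie, \emph{Model structures on exact categories}.
J. Pure Appl. Algebra 215 (2011), no. 12, 2892--2902.

\bibitem[Hov]{Hov}
M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}.
Math. Z. 241 (2002), no. 3, 553--592.

\bibitem[HZZZ]{HZZZ}
J.~Hu, D.~Zhang, P.~Zhang, P.~Zhou, \emph{Model structure arising from one hereditary complete cotorsion pair on extriangulated categories}.
arXiv:2406.14031.

\bibitem[IY]{IY}
O.~Iyama, Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen-Macaulay modules}.
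Invent. Math. 172 (2008), no. 1, 117--168.

\bibitem[JM]{JM}
L.~Jacquet-Malo, \emph{Model category structures from rigid objects in exact categories}.
arXiv:1706.06530.

\bibitem[Kla]{Kla}
C.~Klapproth, \emph{$n$-extension closed subcategories of $n$-exangulated categories}.
arXiv:2209.01128.

\bibitem[LN]{LN}
Y.~Liu, H.~Nakaoka, \emph{Hearts of twin cotorsion pairs on extriangulated categories}.
J. Algebra 528 (2019), 96--149.

\bibitem[LZ]{LZ}
X.-S.~Lu, P.~Zhang, \emph{Homotopy categories and fibrant model structures}.
arXiv:2501.15898.

\bibitem[Nak1]{Nak1}
H.~Nakaoka, \emph{General heart construction on a triangulated category (I): Unifying $t$-structures and cluster tilting subcategories}.
Appl. Categ. Structures 19 (2011), no. 6, 879--899.

\bibitem[Nak2]{Nak2}
H.~Nakaoka, \emph{General heart construction for twin torsion pairs on triangulated categories}.
J. Algebra 374 (2013), 195--215.

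\bibitem[NP]{NP}
H.~Nakaoka, Y.~Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}.
Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), no. 2, 117--193.

\bibitem[Nee]{Nee}
A.~Neeman, \emph{Some adjoints in homotopy categories}.
Ann. of Math. (2) 171 (2010), 2143--2155.

\bibitem[Oga1]{Oga1}
Y.~Ogawa, \emph{Abelian categories from triangulated categories via Nakaoka-Palu's localization}.
arXiv:2005.13861.

\bibitem[Oga2]{Oga2}
Y.~Ogawa, \emph{Localization of triangulated categories with respect to extension-closed subcategories}.
arXiv:2205.12116.

\bibitem[Pal]{Pal}
Y.~Palu, \emph{From triangulated categories to module categories via homotopical algebra}.
arXiv:1412.7289.

\bibitem[Qui]{Qui}
D.~Quillen, \emph{Rational homotopy theory}.
Ann. of Math. (2) 90 (1969), 205--295.

\bibitem[ZZ]{ZZ}
C.~Zhang, P.~Zhang, \emph{Exceptional model structures and the induced extriangulated categories}.
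arXiv:2609.03524.

\end{thebibliography}
\end{document}
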